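\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pr}{\operatorname{P}}
\newcommand{\ex}{\operatorname{E}}
\newcommand{\var}{\operatorname{Var}}

\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Potential supports of local maxima]{On potential supports of local maxima of random quadratic forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the one-locus selection model with $n$ alleles, the stable equilibria are the strict local maxima of a quadratic form $\mathbf p^T\mathbf f\,\mathbf p$ on the simplex. On the support of a local maximum, $f_{i,j}\ge (f_{i,i}+f_{j,j})/2$ for all $i\ne j$. For independent fitnesses with a non-increasing density and a non-decreasing hazard rate, Pittel estimated the probability that a given $r$-set passes this test, and deduced that with high probability (w.h.p.) no such set has more than $2.14n^{1/2}$ elements. We prove each of these two results in a few lines, and in a stronger form: the probability is between $(2/(r+1))^r$ and $e\,(2/(r+1))^r$, and $2.14$ can be replaced by $2$. Neither upper bound needs the condition on the hazard rate. As complements, we show that w.h.p. some set of size $(1/2-o(1))n^{1/2}$ passes the test, and we correct two further statements of Pittel's preprint.
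\end{abstract}

\maketitle

\section{Introduction and main results}

Consider $n$ alleles at a single locus, and let $f_{i,j}=f_{j,i}\in[0,1]$ be the fitness of the genotype formed by the alleles $i$ and $j$. Selection moves the vector $\mathbf p$ of allele frequencies so as to increase the mean fitness $V(\mathbf p)=\sum_{i,j}f_{i,j}p_ip_j$, and the stable equilibria are the strict local maxima of $V$ on the probability simplex. If $I$ is the support of a local maximum and $i,j\in I$, then the second derivative of $V$ in the direction $\mathbf e_i-\mathbf e_j$ cannot be positive. That is,
\begin{equation}\label{K}
f_{i,j}\ge\frac{f_{i,i}+f_{j,j}}{2},\qquad i,j\in I,\ i\ne j.
\end{equation}
Following Pittel \cite{Pit}, we write $D_I$ for the event \eqref{K}, and call $I$ a \emph{K-set} if $D_I$ holds. Let $X_{n,r}$ be the number of K-sets of size $r$, and let $L_n$ be the largest size of a K-set. Throughout, the $f_{i,j}$, $i\le j$, are independent, with a common continuous distribution function $F$.

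The problem goes back to Kingman \cite{Kin}. For uniform fitnesses he showed that $\pr(D_I)\le 1/r!$, where $r=|I|$, and that $L_n\le 2.49n^{1/2}$ w.h.p., i.e.\ with probability tending to $1$. For exponential fitnesses on $[0,\infty)$ he found that $\pr(D_I)=(2/(r+1))^r$, and obtained the constant $2.14$. Bounds of the form $(2/(r\pm1))^r$ for related events were later proved by Chen and Peng \cite{ChePen} in their work on random quadratic programs; see also Chen and Pittel \cite{ChePit}.

Pittel \cite{Pit} assumed that {\bf (I)} $F$ has a positive, differentiable, non-increasing density $g$ on $[0,1]$, and {\bf (II)} the hazard rate $g/(1-F)$ is non-decreasing. His main theorem has two parts \cite[Theorems 2.1 and 2.7]{Pit}. First, with $a^{(b)}:=a(a+1)\cdots(a+b-1)$,
\begin{equation}\label{P1}
\left(\frac{2}{r+1}\right)^r\le\pr(D_I)\le
\min\left\{\frac{r^r}{\binom r2^{(r)}},\ \frac e2\left(\frac2r\right)^r\right\},\qquad r\ge2,
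\end{equation}
whence $\{r!\pr(D_I)\}^{1/r}\to2/e$. Second, w.h.p.
\begin{equation}\label{P2}
L_n\le 2.14\,n^{1/2}.
\end{equation}
His proof of the upper bound in \eqref{P1} applies Jensen's inequality across all the pairs, solves a constrained minimization problem for $F^{-1}$, and reduces an $r$-dimensional integral to a beta integral. For \eqref{P2} he then invokes Kingman's argument, which counts the $s$-subsets of a K-set and optimizes over $s$ asymptotically, arriving at the equation $1-\xi=e^{-2\xi}$. We know of no other proof.

None of these steps is needed. Given the diagonal of $\mathbf f$, we use $x\le e^{x-1}$ to bound the probability of $D_I$ by a product with one factor per allele. Taking the expectation of that product, we get
\begin{equation}\label{A}
\pr(D_I)\le e\left(\frac{2}{r+1}\right)^r,
\end{equation}
which is below both upper bounds in \eqref{P1}. Summing such products over $I$, \emph{with the diagonal still fixed}, we get
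\begin{equation}\label{B}
\pr\bigl(L_n\ge 2n^{1/2}\bigr)=O(n^{-1/2}),
\end{equation}
which improves \eqref{P2}. The proofs of \eqref{A} and \eqref{B} are independent of each other, and use only the concavity of $F$. Theorems \ref{bounds} and \ref{upper} below contain the entire proof of Pittel's theorem.

The remaining statements are complements. It is asserted in \cite[Theorem 2.8]{Pit} that w.h.p. K-sets of every size up to $2n^{1/3}$ are numerous. We prove this up to the size $cn^{1/2}$, for all $c<1/2$ and all continuous $F$. The K-sets are the cliques of an inhomogeneous random graph, and McKinley \cite{McK} has already established the order $n^{1/2}$ for the clique number of graphs of this kind; our lower bound uses the same deletion idea as hers. Finally, the proof of \eqref{A} leads quickly to the sharp asymptotics of $\pr(D_I)$, correcting the constant in \cite[Theorem 2.2]{Pit}. It also shows that the concentration of $X_{n,r}$ claimed in \cite[Theorem 2.8]{Pit} fails at $r=\lceil2n^{1/3}\rceil$. All references to \cite{Pit} are to the arXiv version. Its results on K-sets of logarithmic size concern a different event, and we do not discuss them.

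\section{Proofs}

\subsection{Bounds for $\pr(D_I)$}
Put $y_i=F(f_{i,i})$; these variables are independent and uniform on $[0,1]$. As in \cite{Kin} and \cite{Pit}, we condition on the diagonal $\mathbf d=(f_{1,1},\dots,f_{n,n})$:
\[
\Psi_I:=\pr(D_I\mid\mathbf d)=\prod_{i,j\in I,\ i<j}q_{i,j},\qquad
q_{i,j}:=1-F\left(\frac{f_{i,i}+f_{j,j}}2\right).
\]
Condition {\bf (II)} makes $1-F$ log-concave, and {\bf (I)} makes $F$ concave. At a midpoint, these properties say, respectively, that
\begin{equation}\label{mid}
q_{i,j}\ge\sqrt{(1-y_i)(1-y_j)}\qquad\text{and}\qquad q_{i,j}\le1-\frac{y_i+y_j}2.
\end{equation}
Both inequalities occur in \cite{Pit}, the second in the study of another event. Part (a) of the next proof is Pittel's as well.

\begin{Theorem}\label{bounds}
Let $|I|=r\ge2$.

{\bf (a)} If $1-F$ is log-concave, then $\pr(D_I)\ge\bigl(\frac2{r+1}\bigr)^r$.

{\bf (b)} If $F$ is concave on $[0,1]$, then $\pr(D_I)\le e\bigl(\frac2{r+1}\bigr)^r$.

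\noindent In particular, \eqref{P1} holds under {\bf (I)} and {\bf (II)}.
\end{Theorem}

\begin{proof}
{\bf (a)} Each $i\in I$ lies in $r-1$ pairs, so by \eqref{mid}
\[
\pr(D_I)\ge\ex\prod_{i\in I}(1-y_i)^{(r-1)/2}=\left(\frac2{r+1}\right)^r.
\]

{\bf (b)} Let $a=\frac{r+1}{r-1}$. Then $\log a=\frac2r+\frac2{3r^3}+\cdots\ge\frac2r$, and $a-1-\frac2r=\binom r2^{-1}$. So $x\le e^{x-1}$, with $x=aq_{i,j}$, and \eqref{mid} give
\[
q_{i,j}\le\exp\left(aq_{i,j}-1-\frac2r\right)
\le\exp\left(\binom r2^{-1}-a\,\frac{y_i+y_j}2\right).
\]
Multiplying over the pairs, we have
\begin{equation}\label{dom}
\Psi_I\le e\prod_{i\in I}e^{-(r+1)y_i/2}.
\end{equation}
The $r$ factors are independent, each with mean below $\frac2{r+1}$, and (b) follows.

To recover \eqref{P1}, observe that the $r$ factors of $\binom r2^{(r)}$ have arithmetic mean $(r^2-1)/2$. Hence
\[
\frac{r^r}{\binom r2^{(r)}}\ge\left(\frac r{r-1}\right)^r\left(\frac2{r+1}\right)^r\ge e\left(\frac2{r+1}\right)^r.
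\]
Also $\frac e2\bigl(\frac2r\bigr)^r\ge e\bigl(\frac2{r+1}\bigr)^r$, because $(1+1/r)^r\ge2$.
\end{proof}

\noindent{\bf Note.} In \cite{Pit} the upper bounds in \eqref{P1} are printed as a chain, the first below the second. That comparison does not involve $\pr(D_I)$. It says that $2/e$ is at most
\[
\left(\frac2{r^2}\right)^r\binom r2^{(r)}=\left(1-\frac1r\right)\prod_{1\le k<r/2}\left(1-\frac{(r-2k)^2}{r^4}\right).
\]
This is false for $r=2,3$. It is true for $r=4$, where the value is $189/256$, and for $r\ge5$, where the value is at least $\frac45\bigl(1-\binom r3r^{-4}\bigr)\ge\frac45\cdot\frac{29}{30}$. (The beta integral in \cite{Pit} actually equals $r^r/\bigl(\binom r2+1\bigr)^{(r)}$, which is smaller than the bound stated there, and than ours, by a factor $1+O(1/r)$.)

\subsection{Likely size of the largest K-set}

\begin{Theorem}\label{upper}
If $F$ is concave on $[0,1]$, then $\pr(L_n\ge2n^{1/2})=O(n^{-1/2})$. In particular, \eqref{P2} holds w.h.p. under {\bf (I)}.
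\end{Theorem}

\begin{proof}
Let $r=\lceil2n^{1/2}\rceil$ and $b=(r-1)/2\sim n^{1/2}$. By \eqref{mid}, $q_{i,j}\le e^{-(y_i+y_j)/2}$. Since subsets of K-sets are K-sets,
\[
\pr(L_n\ge r\mid\mathbf d)\le\sum_{|I|=r}\,\prod_{i\in I}e^{-by_i}
\le e^{-2r}\prod_{i=1}^n\bigl(1+e^{2-by_i}\bigr)=e^{S-2r},
\]
where $S:=\sum_{i=1}^n\log(1+e^{2-by_i})$; for the second inequality, expand the product. From $\log(1+e^u)\le\max(u,0)+e^{-|u|}$ we get
\[
\ex S\le\frac nb\int_{-\infty}^2\log(1+e^u)\,du\le\frac nb\,(4-e^{-2}),\qquad 4-e^{-2}<3.9.
\]
The terms of $S$ are independent and lie in $[0,3]$, so $\var S\le3\ex S=O(n^{1/2})$. As $2r\ge4n^{1/2}$, Chebyshev's inequality yields
\[
\pr(L_n\ge r)\le\pr\bigl(S>3.9\,n^{1/2}\bigr)+e^{-0.1n^{1/2}}=O(n^{-1/2}).\qedhere
\]
\end{proof}

This completes the proof of the main theorem. Next we show that the order $n^{1/2}$ is attained.

\begin{Theorem}\label{lower}
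For every continuous $F$ and every $c\in(0,1/2)$, w.h.p. $L_n>cn^{1/2}$. Moreover, $\min_{2\le r\le cn^{1/2}}X_{n,r}\to\infty$ in probability.
\end{Theorem}

\begin{proof}
Choose $x$ with $F(x)=p:=n^{-1/2}$. Let $A=\{i:f_{i,i}\le x\}$, and let $B$ be the number of pairs $i<j$ in $A$ with $f_{i,j}\le x$. Then $|A|$ is $\operatorname{Bin}(n,p)$ and, given $A$, the variable $B$ is $\operatorname{Bin}\bigl(\binom{|A|}2,p\bigr)$. By Chebyshev's inequality, $|A|/n^{1/2}\to1$ and $B/n^{1/2}\to1/2$ in probability. Delete from $A$ one element of each of the $B$ pairs. Every remaining pair has $f_{i,j}>x\ge(f_{i,i}+f_{j,j})/2$, so $L_n\ge|A|-B$. Finally, $X_{n,r}\ge\binom{L_n}r\ge L_n$ for $2\le r<L_n$.
\end{proof}

\subsection{Sharp estimate of $\pr(D_I)$, and fluctuations of $X_{n,r}$}
Assume {\bf (I)}, and let $I=\{1,\dots,r\}$ and $\theta=\frac2{r+1}$. Since $F$ is invertible, $\Psi_I$ is a function $\Psi(y_1,\dots,y_r)$, which we extend by zero outside $[0,1]^r$. Let $\mathbf W=(W_1,\dots,W_r)$ have independent exponential components with mean $1$. The substitution $\mathbf y=\theta\mathbf w$ in $\pr(D_I)=\int\Psi(\mathbf y)\,d\mathbf y$ gives
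\begin{equation}\label{R}
\pr(D_I)=\theta^r\ex R,\qquad R:=\Psi(\theta\mathbf W)\,e^{W_1+\cdots+W_r},
\end{equation}
and \eqref{dom} says that $R\le e$. This bound replaces the three lemmas used in \cite{Pit} to shrink the domain of integration.

\begin{Theorem}\label{sharp}
Suppose that {\bf (I)} holds and $g''(0)$ exists. Then, with $\kappa:=g'(0)/g^2(0)$,
\[
\pr(D_I)=\bigl(1+O(r^{-1/2})\bigr)\left(\frac2r\right)^r e^{(\kappa-1)/2}.
\]
\end{Theorem}

\begin{proof}
We have $F(x)=g(0)x+\frac12g'(0)x^2+O(x^3)$, and so $f_{i,i}=y_i/g(0)+O(y_i^2)$. Hence, for $y_i,y_j\le1/2$ (in which case $q_{i,j}\ge1/2$),
\begin{align*}
q_{i,j}&=1-\frac{y_i+y_j}2+\frac\kappa8(y_i-y_j)^2+O(y_i^3+y_j^3),\\
\log q_{i,j}&=-\frac{y_i+y_j}2+\frac{\kappa(y_i-y_j)^2-(y_i+y_j)^2}8+O(y_i^3+y_j^3).
\end{align*}
The event $G=\{\max_i\theta W_i\le1/2\}$ fails with probability at most $re^{-r/4}$. Since $1-\theta(r-1)/2=\theta$, on $G$ we have $\log R=T+O\bigl(r^{-2}\sum_iW_i^3\bigr)$, where
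\[
T:=\theta\sum_iW_i+\frac{\theta^2}8\sum_{i<j}\bigl[\kappa(W_i-W_j)^2-(W_i+W_j)^2\bigr].
\]
Here
\[
\ex T=\theta r+\frac{\theta^2}8\binom r2(2\kappa-6)=\mu+O(r^{-1}),\qquad\mu:=\frac{1+\kappa}2\le\frac12.
\]
Terms indexed by disjoint pairs are independent, so $\var T=O(\theta^2r+\theta^4r^3)=O(r^{-1})$. Thus $\ex\bigl[|\log R-\mu|;\,G\bigr]=O(r^{-1/2})$. As $0\le R\le e$, and the exponential function is Lipschitz on $(-\infty,1]$, we obtain $\ex R=e^\mu+O(r^{-1/2})$. It remains to use \eqref{R} and $\theta^r=(1+O(r^{-1}))\,e^{-1}(2/r)^r$.
\end{proof}

\noindent{\bf Note.} In \cite[Theorem 2.2]{Pit} the constant is $e^\kappa$. The proof there drops a term $-\gamma\bigl(\sum_iF(x_i)\bigr)^2$, with $\gamma=(1+\kappa)/8$, when the integrand is evaluated on the set $C^*$. That term tends to $-(1+\kappa)/2$, and restoring it gives our constant.

\begin{Theorem}\label{fluct}
Suppose that {\bf (I)} and {\bf (II)} hold, and let $r=\lceil2n^{1/3}\rceil$. Then $Z:=X_{n,r}/\ex X_{n,r}$ does not tend to $1$ in probability.
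\end{Theorem}

\begin{proof}
Suppose that it does. Then $\ex|Z-1|=2\ex\max(1-Z,0)\to0$. Let $M$ be the number of $i\le n$ with $y_i\le\theta$, and let $H=\{M\ge n\theta\}$. Since $n\theta\sim r^2/4\to\infty$, the central limit theorem gives $\pr(H)\to1/2$. The event $H$ is invariant under relabeling of the alleles, so
\[
\pr(H\mid D_I)=\ex[Z;\,H]=\pr(H)+o(1)\to1/2.
\]
On the other hand, by \eqref{dom} and Theorem \ref{bounds}(a), the density of $(y_i)_{i\in I}$ given $D_I$ is at most $e$ times the density of $\theta\mathbf W$. Now $\pr(W_1\le1)>1/2$. So, given $D_I$, w.h.p. the set $I$ contributes at least $r/2$ to $M$. The contribution of the other indices is independent of $D_I$. It is binomial, with mean $n\theta-O(1)$ and standard deviation $(1+o(1))r/2$. Therefore $\liminf\pr(H\mid D_I)\ge\pr(\mathcal N\ge-1)>1/2$, with $\mathcal N$ standard normal. This is a contradiction.
\end{proof}

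\begin{thebibliography}{9}

\bibitem{ChePen} X. Chen and J. Peng, \emph{New analysis on sparse solutions to random standard quadratic optimization problems and extensions}, Math. Oper. Res. \textbf{40} (2015), 725--738.

\bibitem{ChePit} X. Chen and B. Pittel, \emph{On sparsity of the solution to a random quadratic optimization problem}, Math. Program. \textbf{186} (2021), 309--336.

\bibitem{Kin} J. F. C. Kingman, \emph{Typical polymorphisms maintained by selection at a single locus}, J. Appl. Probab. \textbf{25A} (1988), 113--125.

\bibitem{McK} G. McKinley, \emph{Super-logarithmic cliques in dense inhomogeneous random graphs}, arXiv:1903.01495 (2019).

\bibitem{Pit} B. Pittel, \emph{On random quadratic forms: supports of potential local maxima}, arXiv:1708.03255 (2017); journal version in J. Appl. Probab. \textbf{55} (2018).

\end{thebibliography}

\end{document}
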